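\documentclass{elsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEM}[THM]{Lemma}

\begin{document}
\begin{frontmatter}

\title{The Slopes and Hitting Numbers of Toroidal Surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that Dehn surgery on a hyperbolic knot in $S^3$ produces a toroidal manifold. The hitting number of the surgery is the least number of points in which an incompressible torus meets the core of the attached solid torus. We determine which pairs (slope, hitting number) occur. The new part of the answer is that for every integer $r$ and every even $t\geq 2$, there are infinitely many hyperbolic knots whose $r$-surgery contains a unique incompressible torus and has hitting number exactly $t$. We also show that the hitting numbers of Klein bottles are precisely the odd positive integers. In particular, a hyperbolic knot with a surgery containing a Klein bottle need not bound a once-punctured Klein bottle of that slope.
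\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

This paper is about the way in which a torus created by Dehn surgery can meet the attached solid torus. We ask how many times it may be forced to do so, and whether the slope of the surgery restricts this number.

Let $K$ be a hyperbolic knot in $S^3$, with exterior $E(K)$. Denote by $K(r)$ the result of $r$-Dehn surgery on $K$, and by $k\subset K(r)$ the core of the attached solid torus. If $K(r)$ contains an incompressible torus, the surgery is {\it toroidal}. Following \cite{Te3}, its {\it hitting number} $t(K,r)$ is the minimum of $|T\cap k|$ over all incompressible tori $T\subset K(r)$ transverse to $k$. It is positive, since $K$ is hyperbolic. This is the number of boundary components of the punctured torus used in the intersection graph arguments of \cite{GL1}, \cite{GL2}.

For non-integral slopes everything is known. Gordon and Luecke proved that such a toroidal slope has denominator $2$ \cite{GL1}, that the hitting number is $2$ \cite{GL2}, and that the knot and the slope are among those found by Eudave-Mu\~noz \cite{EM1}, \cite{GL3}.

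Integral slopes behave differently. Teragaito \cite{Te1} showed that each integer is a toroidal slope of some hyperbolic knot. Eudave-Mu\~noz \cite{EM2} found surgeries with hitting number $4$, and Teragaito \cite{Te2} found further ones, with slopes $5j^2+5j+1$ for $j\geq 2$. By twisting along an annulus, Osoinach \cite{Os} produced infinitely many hyperbolic knots with the same toroidal $0$-surgery, and it is known that hitting numbers have no universal upper bound (see \cite{Os}, \cite{Te3}). We claim no novelty for the mere existence of large hitting numbers. The question we answer is the following:

{\it For a given slope, exactly which hitting numbers occur?}

The complete list is as follows.

\begin{THM}\label{THM:main}
There is a hyperbolic knot $K$ such that $K(r)$ is toroidal and $t(K,r)=t$ if and only if one of the following holds:

a) $r$ is an integer and $t\geq 2$ is even;

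b) $r=0$ and $t=1$;

c) $r$ is the half-integral toroidal slope of an Eudave-Mu\~noz knot and $t=2$.

Each pair in (a) is realized by infinitely many hyperbolic knots for which $K(r)$ contains a unique incompressible torus up to isotopy.
\end{THM}

The necessity of these conditions comes from the work of Gordon and Luecke just cited and from a theorem of Gabai. Our contribution is the realization of all the pairs in (a). It is a special case of the next result.

\begin{THM}\label{THM:family}
Let $J$ be a hyperbolic knot which is a band sum of the components of the 2-component unlink. Let $n\geq 1$, $e$, $p_0,p_1\geq 2$, $q_0$, $q_1$ be integers such that $|p_ie-q_in|=1$ for $i=0,1$. Then there are a hyperbolic knot $K$ and an integer $r$, with $|r|=|p_0q_1-p_1q_0|$, such that
$$K(r)=E(J)\cup_T Z,$$
where $Z$ is a Seifert fibered space over the disk with two cone points, of orders $p_0$ and $p_1$. Every incompressible torus in $K(r)$ is isotopic to $T$, and $t(K,r)=2n$.
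\end{THM}

For $J$ we can take any of the pretzel knots $P(3,-3,2j+1)$, $j\geq 1$. A band move between the first two columns turns such a knot into the 2-component unlink. It is a Montesinos knot and, being ribbon and nontrivial, not a torus knot, so it is hyperbolic \cite{Oe}.

The same question makes sense for Klein bottles; see \cite{GL1}, \cite{IT} for surgeries which create them. If $K(r)$ contains a Klein bottle, let $b(K,r)$ be the minimum of $|B\cap k|$ over all Klein bottles $B\subset K(r)$ transverse to $k$. Thus $b(K,r)=1$ exactly when $K$ bounds a once-punctured Klein bottle of slope $r$.

\begin{THM}\label{THM:klein}
The number $b(K,r)$ is always odd. For every odd $n\geq 1$ there are infinitely many hyperbolic knots $K$ such that $K(0)$ contains a Klein bottle and $b(K,0)=n$.
\end{THM}

We build the toroidal manifold first, and then find in it a knot with a surgery producing $S^3$. The knot is a level curve in the product of a once-punctured torus and an interval. Level curves in such a product are also used by Baker, Bowman and Luecke \cite{BBL}, to get knots in handlebodies with large hitting numbers for disks and annuli. If we allow $(p_i,q_i)=(1,0)$, our construction becomes Osoinach's annulus twist \cite{Os}. The two exceptional fibers are what let us choose the slope and the hitting number independently.

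Section \ref{sec:odd} recalls why an odd hitting number must be $1$. The knots are constructed in Section \ref{sec:construction}. Section \ref{sec:lemmas} computes their hitting numbers and shows that they are hyperbolic, which proves Theorem \ref{THM:family}. In Section \ref{sec:examples} we choose the parameters and deduce Theorems \ref{THM:main} and \ref{THM:klein}.

\section{When the hitting number is odd}
\label{sec:odd}

Gabai \cite{Ga1} proved that if $K$ is a nontrivial knot, then $K(0)$ is irreducible, and the genus of $K$ is the least genus of a connected surface representing a generator of $H_2(K(0))$. The following consequence is well known.

\begin{LEM}\label{LE:odd}
If $t(K,r)$ is odd, then $r=0$ and $t(K,r)=1$.
\end{LEM}

\textbf{Proof} A torus meeting $k$ in an odd number of points is non-separating. So $r=0$, and the torus represents a generator of $H_2(K(0))$. Hence $K$ has genus one. Capping off a genus one Seifert surface gives a non-separating torus which meets $k$ once. It is incompressible, because $K(0)$ is irreducible.
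\qed

\section{The construction}
\label{sec:construction}

Fix $J$ and $n,e,p_i,q_i$ as in Theorem \ref{THM:family}. The hypothesis implies that $(n,e)$, $(p_0,q_0)$ and $(p_1,q_1)$ are pairs of coprime integers. Write $I=[0,1]$.

The knot $J$ is obtained from the unlink $U_0\cup U_1$ by joining its components with a band. A regular neighborhood of the union of the unlink and the band is a genus two handlebody
$$V=(D\times I)\cup h_0\cup h_1 .$$
Here $D$ is a disk containing two disjoint disks $d,d'$ in its interior, and $h_i$ is a 1-handle attached along $(d\cup d')\times\{i\}$. The cylinders $d\times I$ and $d'\times I$ follow the two sides of the band, so that
$$((d\cup d')\times I)\cup h_0\cup h_1$$
is a regular neighborhood of $J$. Cutting $V$ along $D\times\{1/2\}$ gives regular neighborhoods of $U_0$ and $U_1$.

Let $Q=S^3-\mathrm{int}\,V$, and let $P$ be the pair of pants $D-\mathrm{int}(d\cup d')$. Then
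$$E(J)=Q\cup(P\times I).$$
Also, the exterior $X$ of the unlink is obtained from $Q$ by attaching a 2-handle along $\partial D\times\{1/2\}$.

Let $S=P\cup A$ be the once-punctured torus obtained by attaching an annulus $A$ to $\partial d\cup\partial d'$. For $i=0,1$, identify $A\times\{i\}$ with the annulus $h_i\cap\partial V$, by a homeomorphism which is the identity on the boundary. This identifies $\partial(S\times I)$ with $\partial V$.

Let $\mu$ be the core of $A$. Let $\delta$ be a simple arc in $P$ from $\partial d$ to $\partial d'$, and let $\sigma$ be a spanning arc of $A$ with the same endpoints, meeting $\mu$ once. Put $\lambda=\delta\cup\sigma$, and orient $\lambda$ and $\mu$. The curve $\mu\times\{i\}$ is a meridian of $U_i$, so $\lambda\times\{i\}$ is a longitude of $U_i$. By changing each of the two identifications by Dehn twists in $A$, we may assume that $\lambda\times\{i\}$ is the preferred longitude of $U_i$. Thus {\it both curves $\lambda\times\{i\}$ bound disks in $X$}.

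Now replace $V$ by $S\times I$. We get the closed orientable manifold
$$Y_0=Q\cup(S\times I)=E(J)\cup(A\times I).$$
Consider the curves $a_0=\mu\times\{1/4\}$ and $a_1=\mu\times\{3/4\}$ in $A\times I$. Let $f_i$ be the longitude of $a_i$ given by the level surface containing it, oriented as $\mu$, and let $m_i$ be a meridian of $a_i$. In homology calculations, $\lambda$ and $\mu$ will stand for the copies of these curves in $S\times\{1/2\}$. The group $H_1((S\times I)-(a_0\cup a_1))$ is free abelian on $\lambda,\mu,m_0,m_1$. Each $a_i$ meets the annulus $\lambda\times I$ once, so we can orient $m_i$ so that
\begin{equation}\label{eq:hom}
[\lambda\times\{i\}]=\lambda-m_i,\qquad [\mu\times\{i\}]=f_i=\mu .
\end{equation}

Let $Y$ be obtained from $Y_0$ by Dehn surgery on $a_0$ and $a_1$, with slopes $p_0m_0+q_0f_0$ and $p_1m_1+q_1f_1$. The solid torus $A\times I$ is the product of $\mu$ and a square, and the $a_i$ are fibers of this product. The surgery slope on $a_i$ is at distance $p_i$ from the fiber $f_i$. So the surgeries turn $A\times I$ into a Seifert fibered space $Z$ over the square, with cone points of orders $p_0$ and $p_1$, and
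$$Y=E(J)\cup_T Z,\qquad T=\partial E(J)=\partial Z .$$

Finally, let $x\subset S$ be a simple closed curve in the class $n\lambda+e\mu$. We take it to meet $A$ in $n$ spanning arcs, all crossing $A$ in the same direction and transverse to the circles parallel to $\mu$. Then $x\cap P$ consists of $n$ arcs, each joining $\partial d$ to $\partial d'$. Put
$$k=x\times\{1/2\}\subset Y .$$
The knot $k$ meets $T$ transversely in $2n$ points.

\begin{LEM}\label{LE:homology}
The group $H_1(Y)$ is generated by $\lambda$ and $\mu$, with defining relations $p_i\lambda+q_i\mu=0$, $i=0,1$.
\end{LEM}

\textbf{Proof} The group $H_1(Q)$ is free abelian on the meridians $\mu\times\{0\}$ and $\mu\times\{1\}$. The curves $\lambda\times\{i\}$ have linking number zero with $U_0$ and $U_1$. Hence $H_1(\partial V)\to H_1(Q)$ is onto, and its kernel is spanned by $\lambda\times\{0\}$ and $\lambda\times\{1\}$. By Mayer--Vietoris and (\ref{eq:hom}), gluing $Q$ to $(S\times I)-(a_0\cup a_1)$ imposes just the relations $m_0=m_1=\lambda$. The two surgeries then impose the stated relations.
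\qed

\begin{LEM}\label{LE:sphere}
Dehn surgery on $k$, along the slope given by $S\times\{1/2\}$, turns $Y$ into $S^3$.
\end{LEM}

\textbf{Proof} We first do this surgery in $Y_0$, using the usual description of surgery along a surface slope (compare \cite{De}). Cut $S\times I$ along $S\times\{1/2\}$, attach a 2-handle along $k$ to each half, and glue back along the two compressed copies of $S\times\{1/2\}$. These copies are disks, since $x$ is non-separating in $S$.

Let $V_i'$ be the half which contains $S\times\{i\}$, together with its 2-handle. Some properly embedded arc in $S$ meets $x$ once, so the 2-handle cancels a 1-handle and $V_i'$ is a solid torus. Its meridian is $x\times\{i\}$. The solid tori $V_0'$ and $V_1'$ meet in a disk bounded by $\partial D\times\{1/2\}$, and adding a neighborhood of this disk to $Q$ gives $X$. So the surgery turns $Y_0$ into $X\cup V_0'\cup V_1'$, which is the result of a Dehn surgery on the unlink.

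The vertical annulus between $a_i$ and $\mu\times\{i\}$ misses $k$. Along it, we can isotope $a_i$ to a meridian of $U_i$ lying in $X$. Therefore the surgery on $k$ turns $Y$ into the result of a Dehn surgery on the split union of the two Hopf links $U_i\cup a_i$. This is a connected sum $L_0\# L_1$, where each $L_i$ is a union of two solid tori.

The manifold $L_i$ is the union of the solid torus $E(U_i)$ and of $V_i'$ surgered along $a_i$. So $H_1(L_i)$ is generated by $\lambda,\mu,m_i$, with relations
$$\lambda-m_i=0,\qquad n\lambda+e\mu=0,\qquad p_im_i+q_i\mu=0 .$$
These come, respectively, from a meridian disk of $E(U_i)$, from the 2-handle, and from the surgery on $a_i$. Thus $H_1(L_i)$ has order $|p_ie-q_in|=1$, and $L_i=S^3$.
\qed

Let $K\subset S^3$ be the core of the solid torus attached in Lemma \ref{LE:sphere}. Then $Y=K(r)$ for some slope $r$, and $k$ is the core of that surgery. A surface slope is at distance one from the meridian, so $r$ is an integer. By Lemma \ref{LE:homology},
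\begin{equation}\label{eq:slope}
|r|=|p_0q_1-p_1q_0| .
\end{equation}

\section{The intersection lemmas}
\label{sec:lemmas}

Here we complete the proof of Theorem \ref{THM:family}. We find the tori of $Y$, then show that $k$ meets them minimally, and use this to prove that $K$ is hyperbolic.

\subsection{The torus $T$}

\begin{LEM}\label{LE:unique}
The manifold $Y$ is irreducible and is not Seifert fibered. The torus $T$ is incompressible, and every incompressible torus in $Y$ is isotopic to $T$.
\end{LEM}

\textbf{Proof} Both $E(J)$ and $Z$ are irreducible with incompressible boundary, for $J$ is nontrivial and $p_0,p_1\geq 2$. So $Y$ is irreducible and $T$ is incompressible. If $Y$ were Seifert fibered, then $T$ would be isotopic to a vertical or a horizontal torus, and $E(J)$ would be Seifert fibered or an $I$-bundle. This is not so, since $J$ is hyperbolic.

Let $T'$ be an incompressible torus, isotoped to meet $T$ minimally. If $T'\cap T\neq\emptyset$, then $T'\cap E(J)$ consists of essential annuli, and $E(J)$ has none. So $T'$ lies in $E(J)$ or in $Z$. In each of these, every incompressible torus is parallel to the boundary.
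\qed

\subsection{The arcs of $k$}

The torus $T$ cuts $k$ into $n$ arcs in $Z$ and $n$ arcs in $E(J)$.

\begin{LEM}\label{LE:arcs}
None of these arcs is homotopic, keeping its endpoints fixed and within the piece that contains it, to a path in $T$.
\end{LEM}

\textbf{Proof} Suppose that some arc $\alpha$ is. There are two cases.

Case A. $\alpha\subset Z$

The arc $\alpha$ projects to an arc in the base square which separates the two cone points. Close $\alpha$ up by a path in $T$ which projects homeomorphically onto one of the two boundary arcs joining the ends of the projection. By our assumption, the resulting loop represents an element of $\pi_1(T)\subset\pi_1(Z)$.

In the fundamental group $\mathbb{Z}_{p_0}*\mathbb{Z}_{p_1}$ of the base orbifold, this loop goes once around one cone point, so it has order $p_0$ or $p_1$. But the image of $\pi_1(T)$ is generated by a product of generators of the two factors, and is infinite cyclic. This is a contradiction.

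Case B. $\alpha\subset E(J)$

Any two simple arcs in $P$ joining $\partial d$ to $\partial d'$ are isotopic, if their endpoints are allowed to move along these circles. As $(\partial d\cup\partial d')\times I\subset T$, it follows that $\delta\times\{0\}$ is also homotopic in $E(J)$, keeping its endpoints fixed, to a path in $T$.

Take as base point the point where $\lambda\times\{0\}$ meets $\mu\times\{0\}$. Both $\sigma\times\{0\}$ and $\mu\times\{0\}$ lie in $T$. So the loops $\lambda\times\{0\}$ and $\mu\times\{0\}$ represent elements of $\pi_1(T)\subset\pi_1(E(J))$, and they commute. Their commutator is freely homotopic in $S\times\{0\}\subset\partial Q$ to $\partial D\times\{0\}$. Hence $\partial D\times\{1/2\}$ is null-homotopic in $E(J)$.

It follows that the inclusion $Q\to E(J)$ extends to a map $X\to E(J)$. The curves $\lambda\times\{0\}$ and $\lambda\times\{1\}$ bound disks in $X$, so they are null-homotopic in $E(J)$. In other words, $\sigma\times\{i\}$ is homotopic in $E(J)$ to $\delta\times\{i\}$, keeping the endpoints fixed. Therefore the closed curve
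$$\ell=(\sigma\times\{0,1\})\cup(\partial\sigma\times I)\subset T$$
is homotopic in $E(J)$ to the boundary of the disk $\delta\times I\subset E(J)$. So $\ell$ is null-homotopic in $E(J)$. But $\ell$ crosses $\mu\times\{0\}$ exactly once, so it is essential in $T$. This contradicts the incompressibility of $T$.
\qed

\begin{PROP}\label{PR:hit}
Every incompressible torus in $Y$ transverse to $k$ meets $k$ in at least $2n$ points.
\end{PROP}

\textbf{Proof} By Lemma \ref{LE:unique} and isotopy extension, it is enough to show that a closed curve $k'$ which is freely homotopic to $k$ and transverse to $T$ meets $T$ at least $2n$ times.

As $T$ is incompressible, its preimage in the universal cover of $Y$ is a union of planes. They cut the cover into copies of the universal covers of $E(J)$ and $Z$. The dual graph $\Gamma$ is a tree, on which $\pi_1(Y)$ acts. Lift $k$ to a path parameterized by the real line, and let $g\in\pi_1(Y)$ be the element which advances this path by one turn around $k$.

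The lift determines a bi-infinite edge path in $\Gamma$. If this path backtracked, some arc of $k$ would have a lift with both endpoints on the same plane. The lifted pieces are simply connected, so this would contradict Lemma \ref{LE:arcs}. Thus the edge path is a line, and $g$ translates it by $2n$. Since $\Gamma$ is a tree, $g$ moves every vertex a distance of at least $2n$.

On the other hand, a suitable lift of one turn around $k'$ gives an edge path of length $|k'\cap T|$ from some vertex $v$ to $gv$. So $|k'\cap T|\geq 2n$.
\qed

\subsection{The knot $K$}

The next argument follows the pattern of those in \cite{EM2} and \cite{Te2}. We need these facts about a knot $K$ in a solid torus $W\subset S^3$, not contained in a ball in $W$, and the manifold $W'$ obtained from $W$ by integral $r$-surgery on $K$. Let $w\geq 0$ be the winding number of $K$ in $W$.

i) If $W'$ is reducible, then $K$ is cabled and $W'$ has a lens space summand \cite{Sc}.

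ii) If $W'$ is a solid torus, then $K$ is a closed braid in $W$ \cite{Ga2}.

iii) If $W'$ is a solid torus, then $r$ and $w$ are coprime, and the meridian of $W'$ has slope $r/w^2$ with respect to the core of $W$ \cite[Lemma 3.3]{Go}.

Recall also that any surgery on a torus knot or on the trivial knot is Seifert fibered or reducible \cite{Mo}.

\begin{PROP}\label{PR:hyp}
The knot $K$ is hyperbolic.
\end{PROP}

\textbf{Proof} By Lemma \ref{LE:unique}, $K$ is neither trivial nor a torus knot. If it is not hyperbolic, then it is a satellite \cite{Th}. By Haken finiteness, we can choose an essential torus in $E(K)$ bounding a solid torus $W\supset K$ whose core $C$ is a nontrivial torus knot or a hyperbolic knot. Then $Y=E(C)\cup W'$.

The torus $\partial W$ is disjoint from $k$, so it is compressible in $Y$ by Proposition \ref{PR:hit}. It is incompressible in $E(C)$, hence it compresses in $W'$. As $Y$ is irreducible and toroidal, it has no lens space summand, and by (i) $W'$ is irreducible. So $W'$ is a solid torus.

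By (ii), $K$ is a closed braid in $W$. It is not a core of $W$, so $w\geq 2$. By (iii), $Y=C(r/w^2)$, where this fraction is reduced and $w^2\geq 4$. Lemma \ref{LE:unique} shows that $C$ is not a torus knot. So $C$ is a hyperbolic knot with a toroidal slope of denominator at least $4$. This contradicts \cite{GL1}, where that denominator is shown to be at most $2$.
\qed

\textbf{Proof of Theorem \ref{THM:family}}
The knot $K$ of Section \ref{sec:construction} is hyperbolic by Proposition \ref{PR:hyp}, and $K(r)=E(J)\cup_TZ$ with $r$ as in (\ref{eq:slope}). The torus $T$ is unique by Lemma \ref{LE:unique}. It meets $k$ in $2n$ points, and this is the minimum by Proposition \ref{PR:hit}.
\qed

\section{The knots with prescribed slope and hitting number}
\label{sec:examples}

We can now answer the question of the introduction.

\textbf{Proof of Theorem \ref{THM:main}}
If $r$ is not an integer, the pairs that occur are those in (c), by \cite{EM1}, \cite{GL1}, \cite{GL2}, \cite{GL3}. If $r$ is an integer, then (a) or (b) must hold by Lemma \ref{LE:odd}. The pair in (b) is realized by the figure eight knot.

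For (a), let $t=2n$, and suppose first that $r\geq 0$. For $j\geq 1$, apply Theorem \ref{THM:family} with a fixed $J$ and
$$e=1,\qquad q_0=j,\qquad q_1=j+r,\qquad p_i=1+nq_i .$$
Then $p_i\geq 2$, $p_ie-q_in=1$, and
$$p_0q_1-p_1q_0=q_1-q_0=r .$$
After taking a mirror image if necessary, we get a hyperbolic knot $K_j$ such that $K_j(r)$ has a unique incompressible torus and $t(K_j,r)=2n$.

The manifold $K_j(r)$ determines its Seifert piece $Z$, hence the quotient $\mathbb{Z}_{p_0}*\mathbb{Z}_{p_1}$ of $\pi_1(Z)$ by its center, and hence $j$. So the knots $K_j$ are pairwise distinct. Their mirror images give the negative slopes.
\qed

\textbf{Proof of Theorem \ref{THM:klein}}
A Klein bottle $B$ in the orientable manifold $K(r)$ is one-sided, so some closed curve meets it an odd number of times. As $k$ generates $H_1(K(r))$, the number $|B\cap k|$ is odd.

Let $n\geq 1$ be odd, and do the construction of Section \ref{sec:construction} with
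$$e=(n+1)/2,\qquad p_0=p_1=2,\qquad q_0=q_1=1 .$$
Then $p_ie-q_in=1$, and we get a hyperbolic knot $K$ with $K(0)=Y$. The annulus $\mu\times[1/4,3/4]$ projects to an arc in the base square joining the two cone points. Both have order $2$, so the preimage of this arc in $Z$ is a Klein bottle. It meets $k$ in $n$ points.

Now let $B\subset Y$ be any Klein bottle transverse to $k$, and let $N(B)$ be a thin regular neighborhood of it. This is a twisted $I$-bundle, and $\partial N(B)$ is a torus which is incompressible in $N(B)$ and meets $k$ in $2|B\cap k|$ points.

Suppose that $\partial N(B)$ compresses in the complement of $N(B)$. The resulting sphere bounds a ball, and this ball cannot contain $B$. So the complement of $N(B)$ is a solid torus, and $Y$ is a Dehn filling of $N(B)$. Such a filling is Seifert fibered or reducible, contrary to Lemma \ref{LE:unique}. Therefore $\partial N(B)$ is incompressible, and $|B\cap k|\geq n$ by Proposition \ref{PR:hit}. So $b(K,0)=n$.

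Finally, $Y$ determines its hyperbolic piece $E(J)$, which determines $J$ up to mirror image \cite{GL0}. Taking $J=P(3,-3,2j+1)$ for $j\geq 1$ gives infinitely many knots $K$.
\qed

Some small instances of Theorem \ref{THM:family} are listed in Table 1. For a fixed $J$, lines 1 and 2 give the same manifold $Y$. So a single toroidal homology sphere arises by integral surgery on hyperbolic knots both with hitting number $2$ and with hitting number $10$. Line 5 gives a surgery which contains a Klein bottle, but none meeting $k$ fewer than three times.

\begin{center} TABLE 1 \end{center}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & $(n,e)$ & $(p_0,q_0)$ & $(p_1,q_1)$ & $|r|$ & $t(K,r)$\\
\hline
1 & $(1,0)$ & $(2,1)$ & $(3,1)$ & 1 & 2\\
\hline
2 & $(5,2)$ & $(2,1)$ & $(3,1)$ & 1 & 10\\
\hline
3 & $(3,1)$ & $(4,1)$ & $(7,2)$ & 1 & 6\\
\hline
4 & $(3,1)$ & $(4,1)$ & $(10,3)$ & 2 & 6\\
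\hline
5 & $(3,2)$ & $(2,1)$ & $(2,1)$ & 0 & 6\\
\hline
\end{tabular}
\end{center}

If $p_0=p_1=2$ and $n\geq 3$, the conditions $|2e-q_in|=1$ force $q_0=q_1$, and so $r=0$. We do not know whether $b(K,r)\geq 3$ is possible for a hyperbolic knot and a slope $r\neq 0$.

\end{document}
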